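\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Absolute integral closures and weak second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ring of all algebraic integers has a decidable theory, and so does the
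ring of all integral algebraic functions over a finite field. We settle the
decision problem for the ring of all integral algebraic functions over an
arbitrary field $k$: it is decidable if and only if $k$ is algebraic over a
finite field. In every other case it interprets the algebraic closure of $k$
together with its finite subsets. The same method applies to absolute integral
closures of finitely generated domains of higher dimension. We also show that
Hilbert's tenth problem is unsolvable over the absolute integral closure of
any Noetherian domain of dimension at least two containing $\Q$, and that no
algorithm decides whether a smooth quasi-projective variety contains a
complete curve.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The absolute integral closure $A^+$ of a domain $A$ is its integral closure in
an algebraic closure of its fraction field. For $A=\Z$ this is the ring
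$\widetilde\Z$ of all algebraic integers. Following work of Skolem \cite{Sko}
and of Cantor and Roquette \cite{CR}, Rumely \cite{Rum} established a
local-global principle for $\widetilde\Z$ and deduced that Hilbert's tenth
problem over this ring is solvable. Van den Dries \cite{vdD} then proved that
its full first-order theory is decidable. The work of van den Dries and
Macintyre \cite{vdDM} and of Prestel and Schmid \cite{PS} gives the same
conclusion for $\FF_p[t]^+$. These results leave out the classical ring
$\C[t]^+$ of integral algebraic functions, where the local-global principle
fails. To our knowledge, the decidability of $k[t]^+$ has remained open for
every field $k$ which is not algebraic over a finite field.

We prove that all these rings are undecidable (Corollary
\ref{cor:dichotomy}). More generally, let $A$ be a domain finitely generated
over a field or over $\Z$. We show that $A^+$ is undecidable unless it is a
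field, a ring of algebraic numbers, or $\FF_p[t]^+$ (Theorem
\ref{thm:main}). We also determine when $k[t]^+$ and $k'[t]^+$ are
elementarily equivalent. For instance $\Q[t]^+\not\equiv\C[t]^+$ (Corollary
\ref{cor:equiv}).

Our starting point is the work of Berarducci and Gallinaro \cite{BG} on the
poset of points and irreducible curves in the projective plane over an
algebraically closed field $K$ of characteristic zero. Incidence does not see
intersection multiplicities. As a result, a first-order statement about
incidence can assert that \emph{some multiple} of a class in a generalized
Jacobian vanishes. They use this to recover $K$. Intersections with a line
then yield the structure $(K,\Fin(K))$, in which one can quantify over finite
subsets of $K$.

In $A^+$ the invisible quantity is the degree of an element over $A$. We show
that a residue class contains a unit of $A^+$ exactly when some power of it
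contains a unit of a fixed finite extension of $A$ (Lemma \ref{lem:lift}). For
curves this is again a torsion condition in a quotient of a generalized
Jacobian. It leads to a definition of the roots of unity (Corollary
\ref{cor:mu}), then of the constants, and finally to an interpretation of
$(K,\Fin(K))$. Thus the obstruction to Rumely's principle is itself the source
of undecidability.

In dimension two and characteristic zero, the torsion condition can be used
without universal quantifiers. We write down a system of equations whose
solutions in $K[[x,y]]^+$ produce integers in the residue field (Propositions
\ref{prop:complete} and \ref{prop:sound}). It follows that Hilbert's tenth
problem is unsolvable over $A^+$ when $A$ is $\Z[x,y]$, or any Noetherian
domain of dimension at least two containing $\Q$ (Theorem \ref{thm:H10}).

Our equations are homogeneous, so they have a projective counterpart. We use
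it to show that one cannot decide whether a smooth rational quasi-projective
variety contains a complete curve. In fact every recursively enumerable set of
integers is the locus of fibres containing a complete curve in some
one-parameter family of such varieties (Theorem \ref{thm:curves}).

Let us mention some related work. The ring $K[t]$ itself is undecidable by
R.~Robinson \cite{Rob}, who already used divisibility to describe finite sets
of constants. Denef \cite{Den} proved that Hilbert's tenth problem over it is
unsolvable in characteristic zero. Their arguments depend on $K[t]$ having few
units, or on Pell equations having few solutions, and neither property
survives in $K[t]^+$. Recent undecidability results for integral closures in
infinite extensions of global fields can be found in \cite{MRS,SS}; the fields
considered there are not algebraically closed. See also \cite{Spr}, and
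\cite{Koe} for a survey. The role of torsion in generalized Picard groups in
Rumely's theorem was made explicit by Moret-Bailly \cite{MB}.

We borrow three further devices. Reading an exponent from a first-order
expansion goes back to \cite{Den}. Passing from $\Q$ to $\Z$ by means of
powers of $2$ follows Laczkovich's definition of $\Z$ in the complex
exponential field (see \cite{KMO}). Our way of expressing that an algebraic
integer is non-zero is that of \cite{DL}.

We do not settle Hilbert's tenth problem over $\C[t]^+$ or $\Z[t]^+$: for
these rings our definitions use universal quantifiers. Nor do we know whether
Theorems \ref{thm:H10} and \ref{thm:curves} have analogues in positive
characteristic.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects the facts we need from logic and commutative
algebra. Section \ref{sec:torsion} contains the criterion for lifting units
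and the definition of torsion. In Section \ref{sec:interp} we interpret
$(K,\Fin(K))$ and draw the first-order consequences.

Section \ref{sec:systems} introduces the system of equations for the integers.
We apply it to Hilbert's tenth problem in Section \ref{sec:H10} and to
complete curves in Section \ref{sec:curves}.

The Appendix proves a version of the lifting criterion with bounds on the
poles, which is needed in Section \ref{sec:systems}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fields with their finite subsets}
Rings are structures in the language $\{0,1,+,\cdot\}$. Definitions and
interpretations are without parameters. For a field $K$, the structure
$(K,\Fin(K))$ has a second sort consisting of the finite subsets of $K$, and a
symbol for membership.

\begin{fact}[{\cite[Proposition 3.3, Lemmas 3.4 and 3.6]{BG}}]\label{fact:BG}
Let $K$ be an infinite field. Then $(K,\Fin(K))$ interprets the finite subsets
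of $K^2$ with their membership relation, by formulas independent of $K$, and
it interprets $(\N,+,\cdot)$. If $K$ has characteristic zero, the subring $\Z$
is definable.
\end{fact}

\subsection{Absolute integral closures}
Every monic polynomial over $A^+$ splits into linear factors. We use the next
two observations repeatedly.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item If $B$ is a normal domain and $g\in B$, then $gB^+\cap B=gB$.
\item If $A,D$ are domains, every homomorphism $A\to D^+$ extends to $A^+$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), an element of $\Frac(B)$ which is integral over $B$ lies in $B$. For
(2), choose a prime of $A^+$ lying over the kernel. The quotient embeds in the
algebraically closed field $\Frac(D^+)$, compatibly with the given map. Its
image is integral over $D^+$, hence contained in $D^+$.
\end{proof}

\begin{defn}\label{defn:types}
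We consider rings $R=A^+$ of three types.
\begin{itemize}
\item[(a)] $A=K[t_1,\dots,t_n]$, where $n\geq1$ and $K$ is algebraically
closed and not algebraic over a finite field.
\item[(b)] $A=K[t_1,\dots,t_n]$, where $n\geq2$ and $K=\overline{\FF}_p$.
\item[(c)] $A\supseteq\Z$ is a finitely generated domain whose fraction field
has transcendence degree $n\geq1$. In this case we put $K=\overline\Q$.
\end{itemize}
A \emph{level} of $R$ is the integral closure $B$ of $A$ in a finite extension
of $\Frac(A)$. A \emph{point} of $B$ is a homomorphism $P:B\to K$, required to
be $K$-linear in types (a) and (b). We write $f(P)$ for the image of $f$.
\end{defn}

Each level is normal and finitely generated over $K$ (over $\Z$ in type (c)),
and $R$ is the directed union of its levels.

\begin{rem}\label{rem:types}
Let $A$ be any domain finitely generated over a field or over $\Z$. By Noether
normalization, either $A^+$ has one of the three types, or it is a field, a
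subring of $\overline\Q$, or isomorphic to $\FF_p[t]^+$.
\end{rem}

\begin{fact}\label{fact:levels}
Let $B$ be a level of a ring of type (a), (b) or (c).
\begin{enumerate}
\item The group $B^\times/K^\times$ in types (a) and (b), and the group
$B^\times$ in type (c), is finitely generated \cite[Chapter 2, \S7]{Lang}.
\item If $s_1,\dots,s_r\in B$ are algebraically independent over $K$ and
$0\neq g\in B$, then the tuples $(s_1(P),\dots,s_r(P))$ with $g(P)\neq0$ cover
a non-empty Zariski open subset of $K^r$ (Chevalley's theorem).
\end{enumerate}
\end{fact}

\section{Defining torsion}\label{sec:torsion}

The aim of this section is to express in the ring language that an element has
finite multiplicative order modulo another.

\subsection{Lifting units}
The following criterion holds over any normal domain. The construction in the
second half of the proof is of the kind used for algebraic integers since
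\cite{Sko}.

\begin{lem}\label{lem:lift}
Let $B$ be a normal domain and let $a,g\in B$. Then $a+gB^+$ contains a unit
of $B^+$ if and only if $a^m+gB$ contains a unit of $B$ for some $m\geq1$.
\end{lem}
\begin{proof}
For $w_1,\dots,w_m\in B^+$ with elementary symmetric functions
$c_1,\dots,c_m$ we have
\begin{equation}\label{eq:norm}
\prod_{i=1}^m(a+gw_i)=a^m+g\sum_{j=1}^m c_j\,g^{j-1}a^{m-j}.
\end{equation}
Suppose that $a+gw$ is a unit. Let $w_1,\dots,w_m$ be the roots, with
multiplicity, of the minimal polynomial of $w$ over $\Frac(B)$. Since $B$ is
normal, all $c_j$ lie in $B$. Each $a+gw_i$ is a conjugate of $a+gw$, hence a
unit. So \eqref{eq:norm} is an element of $a^m+gB$ which is a unit in $B^+$,
and therefore in $B$.

Conversely, suppose that $e=a^m+gc$ is a unit of $B$. Then $(a,g)=B$, so
$(a,g)^{m-1}=B$. We can thus write $c=\sum_{j=1}^m c_jg^{j-1}a^{m-j}$ with
$c_j\in B$. Choose $w_1,\dots,w_m\in B^+$ with these elementary symmetric
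functions. By \eqref{eq:norm} the element $a+gw_1$ divides $e$, so it is a
unit.
\end{proof}

\begin{rem}
Let $B$ be the coordinate ring of a smooth affine curve over an algebraically
closed field $K$, and let $g$ be a non-zero non-unit. Then
$(B/gB)^\times/K^\times$ is the linear part of the generalized Jacobian whose
modulus is the divisor of zeros of $g$ on the affine curve. The lemma says
that a class lifts to a unit of $B^+$ exactly when it is torsion in the
quotient of this group by the image of $B^\times$.
\end{rem}

\begin{exa}
No power $(1+t)^m$ with $m\geq1$ is congruent to a constant modulo $t^2$ in
$\C[t]$. Hence $(1+t+t^2w)w'=1$ has no solution in $\C[t]^+$. It does have one
in the localization at each maximal ideal, with $w=0$ or $w=-1/t$.
\end{exa}

\subsection{Removing the units of a level}
From now until the end of Section \ref{sec:interp}, $R$ has type (a), (b) or
(c). Lemma \ref{lem:lift} only detects torsion modulo $B^\times$. We remove
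this ambiguity with a second congruence.

\begin{lem}\label{lem:special}
Let $B$ be a level and let $g,e\in B$ be non-zero, with $e$ not a root of
unity. Then there is a non-zero $h\in1+gB$ which divides no $e^m-1$ with
$m\geq1$.
\end{lem}
\begin{proof}
The set $gB$ generates the field $\Frac(B)$, so it contains an element $s$
transcendental over $K$. If $e\notin K$ and $n\geq2$, we choose $s$ so that
$s,e$ are algebraically independent.

Let $\lambda$ range over $K^\times$ in types (a) and (b), and over
$\Z\setminus\{0\}$ in type (c). Let $E_\lambda$ be the set of values of $e$ at
the points $P$ with $s(P)=1/\lambda$. By Fact \ref{fact:levels}(2),
$E_\lambda$ is non-empty for all but finitely many $\lambda$. If $1-\lambda s$
divides $e^m-1$, then $E_\lambda$ consists of $m$-th roots of unity. So it is
enough to find $\lambda$ for which $E_\lambda$ is not a finite set of roots of
unity, and to take $h=1-\lambda s$.

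\smallskip
Case 1: $e\in K$. Every value of $e$ is $e$ itself or, in type (c), a
conjugate of $e$ over $\Q$. Any $\lambda$ with $E_\lambda\neq\emptyset$ works.

\smallskip
Case 2: $e\notin K$ and $n\geq2$. By Fact \ref{fact:levels}(2) applied to
$(s,e)$, the set $E_\lambda$ is infinite for all but finitely many $\lambda$.

\smallskip
Case 3: $e\notin K$, $n=1$ and $R$ has type (a). Infinitely many elements of
$K$ are not roots of unity, so one of them equals $e(P)$ for a point with
$s(P)\neq0$. Take $\lambda=1/s(P)$.

\smallskip
Case 4: $e\notin K$, $n=1$ and $R$ has type (c). There is an irreducible
$\Phi\in\Q[X,Y]$ with $\Phi(s,e)=0$, and both variables occur in it.
Irreducibility gives $\Phi(1/\lambda,Y)\neq0$, so the elements of $E_\lambda$
have degree at most $\deg\Phi$ over $\Q$. Only finitely many roots of unity
$\zeta$ satisfy this bound. For each of them $\Phi(X,\zeta)\neq0$, since the
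minimal polynomial of $\zeta$ does not divide $\Phi$. Hence only finitely many
of the sets $E_\lambda$ contain a root of unity.
\end{proof}

\begin{lem}\label{lem:kill}
Let $B$ be a level and let $0\neq g\in B$. There is $h\in1+gB$ such that every
unit of $B$ congruent to $1$ modulo $h$ is a root of unity.
\end{lem}
\begin{proof}
Put $\Gamma_h=B^\times\cap(1+hB)$. The elements $h$ given by Lemma
\ref{lem:special} are not units, so $1+gB$ contains a non-unit. For every
non-unit $h$ the group $\Gamma_h$ is finitely generated by Fact
\ref{fact:levels}(1), because in types (a) and (b) it meets $K^\times$
trivially.

Choose a non-unit $h\in1+gB$ for which $\Gamma_h$ has minimal rank. Suppose
that $e\in\Gamma_h$ has infinite order, and let $h'$ be given by Lemma
\ref{lem:special} for $g$ and $e$. The subgroup $\Gamma_{hh'}$ of $\Gamma_h$
contains no positive power of $e$, so it has smaller rank. This is a
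contradiction.
\end{proof}

\begin{defn}
Let $\tau(a,g)$ be the formula
\[
\forall b\;\exists u\;\bigl(u\mid1\;\wedge\;g\mid(u-a)\;\wedge\;
(1+bg)\mid(u-1)\bigr).
\]
\end{defn}

\begin{prop}\label{prop:torsion}
Let $a,g\in R$ with $g\neq0$. Then $R\models\tau(a,g)$ if and only if $g$
divides $a^m-1$ for some $m\geq1$.
\end{prop}
\begin{proof}
Given $b$, put $h=1+bg$ and $a'=1+(a-1)h$. The ideals $(g)$ and $(h)$ are
comaximal, so the two congruences in $\tau$ together say that
$u\equiv a'\pmod{gh}$.

If $a^m\equiv1\pmod g$, then $(a')^m\equiv1\pmod{gh}$ for every $b$. Lemma
\ref{lem:lift}, applied to the normal domain $R=R^+$, provides $u$.

Now assume $\tau(a,g)$. Take a level $B$ containing $a$ and $g$, and choose
$b\in B$ so that $h$ is as in Lemma \ref{lem:kill}. By Lemma \ref{lem:lift}
there are $m\geq1$ and $e\in B^\times$ with $e\equiv(a')^m\pmod{ghB}$. Since
$e\equiv1\pmod h$, we have $e^d=1$ for some $d\geq1$. Since
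$e\equiv a^m\pmod g$, it follows that $a^{md}\equiv1\pmod g$.
\end{proof}

\begin{cor}\label{cor:mu}
The group $\mu$ of roots of unity of $R$ is defined by the formula
$a\neq0\wedge\forall g\,(g\neq0\to\tau(a,g))$.
\end{cor}
\begin{proof}
Roots of unity satisfy the formula by Proposition \ref{prop:torsion}. For any
other $a\neq0$, Lemmas \ref{lem:special} and \ref{lem:basic}(1) give $h\neq0$
which divides no $a^m-1$ in $R$. Then $\tau(a,h)$ fails.
\end{proof}

\section{An interpretability result}\label{sec:interp}

We now pass from the roots of unity to the field of constants and its finite
subsets.

\begin{prop}\label{prop:constants}
If $R$ has type (a) or (b), then $K$ is definable in $R$ and $R$ interprets
$(K,\Fin(K))$. The formulas do not depend on $R$.
\end{prop}
\begin{proof}
We claim that $f\in K$ if and only if $f-\zeta$ is zero or a unit for every
$\zeta\in\mu$. Constants clearly have this property. If $f\notin K$, then on a
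level containing it $f$ takes all but finitely many values in $K$. As $\mu$ is
infinite, some $f-\zeta$ is a non-zero non-unit of that level, hence of $R$.
So $K$ is definable by Corollary \ref{cor:mu}.

For $s\in R\setminus K$ and $f\in R\setminus\{0\}$, let
\[
D(s,f)=\{c\in K : (s-c)\mid f\}.
\]
This set is finite. Indeed, fix a level $B$ containing $s$ and $f$. For all
but finitely many $c$ the element $s-c$ is a non-unit, so it lies in a height
one prime $\mathfrak p_c$ of $B$. These primes are pairwise distinct, and only
finitely many height one primes contain $f$.

Conversely, every finite $F\subseteq K$ equals
$D(t_1,\prod_{c\in F}(t_1-c))$, by Lemma \ref{lem:basic}(1). So $\Fin(K)$ is
the quotient of the set of pairs $(s,f)$ by the definable relation
$D(s,f)=D(s',f')$, and membership is definable.
\end{proof}

\begin{prop}\label{prop:arith}
If $R$ has type (c), then $R$ interprets the ring $R\otimes\Q$, which has type
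(a) with $K=\overline\Q$.
\end{prop}
\begin{proof}
We have $R\otimes\Q=(A\otimes\Q)^+$, which has type (a) by Noether
normalization. It is the localization of $R$ at the set $M$ of divisors of
non-zero integers, so it is enough to define $M$. We claim that a non-zero $g$
lies in $M$ if and only if $\tau(2-\zeta,g)$ holds for some
$\zeta\in\mu\setminus\{1\}$.

If $\zeta\neq1$, then $|2-\zeta|>1$ in any complex embedding. So
$(2-\zeta)^m-1$ is a non-zero algebraic integer, and it divides a non-zero
integer. This gives one direction.

For the other, let $g$ divide an integer $N\geq1$, and let $\zeta$ have prime
order $\ell>N$. The element $2-\zeta$ divides $2^\ell-1$, whose prime factors
are congruent to $1$ modulo $\ell$ and so do not divide $N$. Thus $2-\zeta$ is
a unit of the finite ring $\Z[\zeta]/(N)$, and $\tau(2-\zeta,g)$ holds by
Proposition \ref{prop:torsion}.
\end{proof}

\begin{thm}\label{thm:main}
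Let $A$ be a domain finitely generated over a field or over $\Z$. Suppose that
$A^+$ is not a field, not a subring of $\overline\Q$, and not isomorphic to
any $\FF_p[t]^+$. Then $A^+$ interprets $(K,\Fin(K))$, with $K$ as in
Definition \ref{defn:types}. In particular it interprets $(\N,+,\cdot)$, and
its theory is undecidable.
\end{thm}
\begin{proof}
Combine Remark \ref{rem:types}, Propositions \ref{prop:constants} and
\ref{prop:arith}, and Fact \ref{fact:BG}.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $k$ be a field. The ring $k[t]^+$ is decidable if and only if $k$ is
algebraic over a finite field. If $k$ has characteristic zero, then $\Z$ is
definable in $k[t]^+$.
\end{cor}
\begin{proof}
If $k$ is algebraic over $\FF_p$, then $k[t]^+=\FF_p[t]^+$, which is decidable
by \cite{vdDM,PS}. Otherwise $k[t]^+$ has type (a), and we apply Proposition
\ref{prop:constants} and Fact \ref{fact:BG}.
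\end{proof}

\begin{cor}\label{cor:equiv}
Let $K,L$ be fields. Then $K[t]^+\equiv L[t]^+$ if and only if $K$ and $L$
have the same characteristic and their transcendence degrees over the prime
field are equal or both infinite.
\end{cor}
\begin{proof}
We may take $K$ and $L$ algebraically closed. Suppose that the rings are
elementarily equivalent. The characteristics then agree. By Corollary
\ref{cor:dichotomy}, if one field is $\overline{\FF}_p$ then so is the other.
In the remaining case $(K,\Fin(K))\equiv(L,\Fin(L))$ by Proposition
\ref{prop:constants}.

An element lies in the subring generated by a definable set $S$ if and only if
it belongs to a finite linearly ordered set in which each member is $1$, an
element of $S$, or a difference or product of earlier members. This is
expressible by Fact \ref{fact:BG}. Hence the subfield $E$ generated by
$a_1,\dots,a_r$ is uniformly definable from these elements. So is its
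algebraic closure, since $b\neq0$ is algebraic over $E$ exactly when
$b^{-1}\in E[b]$. Thus for each $r$ there is a sentence stating that the
transcendence degree is at most $r$.

Conversely, equal finite transcendence degrees give $K\cong L$. Suppose both
are infinite. Consider the isomorphisms $K_0[t]^+\to L_0[t]^+$ fixing $t$ and
mapping $K_0$ onto $L_0$, where $K_0\subset K$ and $L_0\subset L$ are
algebraically closed of finite transcendence degree. Any such map extends to
one sending a prescribed element of $K\setminus K_0$ to a prescribed element
of $L\setminus L_0$. The rings $K_0[t]^+$ cover $K[t]^+$, and likewise for
$L$. So these maps form a non-empty back-and-forth system.
\end{proof}

\section{A homogeneous system for the integers}\label{sec:systems}

In this section $K$ is any algebraically closed field of characteristic zero.
We put $t=x/y$ and let $\Omega$ be the algebraic closure of $K(t)$ in
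$\Frac(K[x,y]^+)$.

\begin{defn}
For $d\geq0$, let $\Omega_d$ be the set of $f\in\Omega$ such that $f$ is
integral over $K[t]$ and $t^{-d}f$ is integral over $K[t^{-1}]$.
\end{defn}

Each $\Omega_d$ is a $K$-vector space containing the polynomials of degree at
most $d$, and $\Omega_d\Omega_e\subseteq\Omega_{d+e}$. An element lies in
$\Omega_d$ if and only if it is a root of some
\[
X^m+c_1X^{m-1}+\dots+c_m,\qquad c_i\in K[t],\quad\deg c_i\leq di,
\]
and in that case its minimal polynomial has this form. We note two
consequences for $f\in\Omega_d$. First, $y^df\in K[x,y]^+$. Second, if
$g\in K[t]$ has degree $r\leq d$ and $f/g$ is integral over $K[t]$, then
$f/g\in\Omega_{d-r}$.

\begin{defn}
A \emph{homogeneous system} consists of unknowns $X_i$ with weights
$d_i\geq0$ and finitely many equations $F_j(x,y,X)=0$ over $K$. Each $F_j$ is
required to be weighted homogeneous, of some degree $e_j$, when $x$ and $y$
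are given weight $1$. A \emph{homogeneous solution} is a tuple of elements
$f_i\in\Omega_{d_i}$ with $F_j(t,1,f)=0$ for all $j$.
\end{defn}

A homogeneous solution gives the solution $(y^{d_i}f_i)_i$ in $K[x,y]^+$.

By Lemma \ref{lem:lift}, an $m$-th root of $t$ modulo $g$ lifts to a unit of
$K[t,t^{-1}]^+$. We need a lift whose weight is bounded independently of $m$.

\begin{prop}\label{prop:bounded}
Let $g,\alpha\in K[t]$ with $1\leq\deg g\leq3$ and $g(0)\neq0$. Suppose that
$\alpha^m\equiv t\pmod g$ for some $m\geq1$. Then there is a non-zero
$u\in\Omega_8$ such that $t/u\in\Omega_9$ and $(u-\alpha)/g$ is integral over
$K[t]$.
\end{prop}

The proof is in the Appendix. In the system below, $U/y^8$ should be thought
of as a substitute for $t^q$. The equations prescribe its value and its
derivative at $t=1$, and its value at $t=a$.

\begin{defn}
Let $\mathrm{Rat}(q;U,V,W)$ be the system
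\begin{align}
UV&=xy^{16},\label{eq:R1}\\
U&=y^8+qy^7(x-y)+(x-y)^2W,\label{eq:R2}
\end{align}
where $q,U,V,W$ have weights $0,8,9,6$. Let $\mathrm{Int}(n)$ consist of
$\mathrm{Rat}(q;U,V,W)$, $\mathrm{Rat}(a;U',V',W')$ and the equations
\begin{equation}\label{eq:I}
2U=y^8+(x-ay)Z,\qquad nq=1,\qquad aa'=1,
\end{equation}
where $Z$ has weight $7$ and $n,a'$ have weight $0$. Both systems are
homogeneous.
\end{defn}

\begin{prop}\label{prop:complete}
Every positive integer is the value of $n$ in a homogeneous solution of
$\mathrm{Int}(n)$.
\end{prop}
\begin{proof}
Given $n\geq1$, put $q=1/n$, $a=2^{-n}$, $a'=2^n$ and $g=(t-1)^2(t-a)$. Choose
$\alpha\in K[t]$ with
\[
\alpha\equiv1+q(t-1)\pmod{(t-1)^2},\qquad\alpha(a)=1/2.
\]
Then $\alpha^n\equiv t\pmod g$. With $u$ as in Proposition
\ref{prop:bounded}, take
\[
U=u,\qquad V=\frac tu,\qquad W=\frac{u-1-q(t-1)}{(t-1)^2},\qquad
Z=\frac{2u-1}{t-a}.
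\]
The last two elements are integral over $K[t]$ and have numerators in
$\Omega_8$, so $W\in\Omega_6$ and $Z\in\Omega_7$. To obtain $U',V',W'$, argue
in the same way with $g=(t-1)^2$, $\alpha=1+a(t-1)$ and $m=2^n$.
\end{proof}

We turn to arbitrary solutions. Let $\mathcal O=K[[x,y]]$, and let $B$ be its
integral closure in an extension of degree $m$ of $\Frac(\mathcal O)$. Then
$B$ is a complete normal local domain of dimension two with residue field $K$.
It is therefore Cohen--Macaulay, hence free of rank $m$ over $\mathcal O$. We
denote the norm and trace by $\Nm,\Tr:B\to\mathcal O$.

The union $\mathcal O^+$ of these rings is local with residue field $K$, and
we write $\bar b$ for the residue of $b$. For $b\in B$ the element $b-\bar b$
is nilpotent in $B/(x,y)$. So $\Tr(b)$ has constant term $m\bar b$.

\begin{lem}\label{lem:rat}
If $q,U,V,W\in B$ satisfy $\mathrm{Rat}$, then
$\Nm(U)=\varepsilon x^ky^l$ with $k,l\in\N$, $\varepsilon\in\mathcal O$ and
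$\bar\varepsilon=1$. Moreover $\bar q=k/m$.
\end{lem}
\begin{proof}
By \eqref{eq:R1} and unique factorization in $\mathcal O$, we have
$\Nm(U)=\varepsilon x^ky^l$ for a unit $\varepsilon$. Put $z=x-y$ and expand
$\varepsilon=\varepsilon_0(y)+\varepsilon_1(y)z+\cdots$. Computing the norm of
\eqref{eq:R2} modulo $z^2$, we get
\[
(\varepsilon_0+\varepsilon_1z)(y^{k+l}+ky^{k+l-1}z)\equiv
y^{8m}+y^{8m-1}\Tr(q)\,z\pmod{z^2}.
\]
The terms without $z$ give $k+l=8m$ and $\varepsilon_0=1$. The coefficients of
$z$ then give $k+y\varepsilon_1=\Tr(q)|_{z=0}$. Setting $y=0$, we obtain
$k=m\bar q$.
\end{proof}

The curve $x=ay$ in \eqref{eq:I} need not be the preimage of a curve in
$\operatorname{Spec}\mathcal O$, so we cannot simply restrict $\Nm(U)$ to it.
Instead we deform it to the curve $x=\bar ay$.

\begin{lem}\label{lem:exp}
In the situation of Lemma \ref{lem:rat}, suppose that
$2U\equiv y^8\pmod{x-ay}$ for a unit $a\in B$. Then $\bar a^{\,k}=2^{-m}$.
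\end{lem}
\begin{proof}
Let $s$ be a new variable. Put $a_s=\bar a+s(a-\bar a)$ and
\[
T=K[s][[y]],\qquad B'=B\otimes_{\mathcal O}K[s][[x,y]],\qquad
M=B'/(x-a_sy).
\]
We first check that $M$ is free of rank $m$ over $T$. It is $y$-adically
complete, being finite over $K[s][[x,y]]$. The quotient
$M/yM=(B/(x,y))[s]$ is free of rank $m$ over $K[s]$. Finally, $y$ is not a
zero divisor on $M$. Indeed, if $yb=(x-a_sy)b'$ in $B'$, then $y$ divides
$xb'$. As $B'$ is free over $K[s][[x,y]]$, we get $b'=yb''$, and then
$b=(x-a_sy)b''$. These three facts imply that any lift of a basis of $M/yM$ is
a basis of $M$.

Let $\nu:M\to T$ be the norm. The element $a_s$ is a unit of $M$, since modulo
$y$ it is the sum of $\bar a\neq0$ and a nilpotent. In $M$ we have
$UV=a_sy^{17}$, so $\nu(U)$ divides $y^{17m}$. As $y$ is prime in $T$, we can
write $\nu(U)=y^e\eta$ with $\eta\in T^\times$. The coefficient of $y^0$ in
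$\eta$ is a unit of $K[s]$, so it is a constant $\gamma\in K^\times$. Hence
the series in $K[[y]]$ obtained from $\nu(U)$ by setting $s=0$ and $s=1$ both
have lowest coefficient $\gamma$.

Norms commute with these specializations. At $s=0$ the ring $M$ becomes
$B/(x-\bar ay)$, and $\nu(U)$ becomes $\Nm(U)|_{x=\bar ay}$. Its lowest
coefficient is $\bar a^{\,k}$ by Lemma \ref{lem:rat}. At $s=1$ the ring $M$
becomes $B/(x-ay)$, in which $U=y^8/2$. So $\nu(U)$ becomes $2^{-m}y^{8m}$.
\end{proof}

\begin{prop}\label{prop:sound}
Every solution of $\mathrm{Int}(n)$ in $K[[x,y]]^+$ has $\bar n\in\Z$.
\end{prop}
\begin{proof}
The solution lies in some $B$ as above. Lemma \ref{lem:rat}, applied to both
copies of $\mathrm{Rat}$, gives $\bar q=k/m$ and $\bar a\in\Q$. By
\eqref{eq:I} we have $k\neq0$ and $\bar n=m/k$, and $a$ is a unit. Lemma
\ref{lem:exp} gives $\bar a^{\,k}=2^{-m}$. Taking $2$-adic valuations, we find
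$\bar n=-v_2(\bar a)\in\Z$.
\end{proof}

\begin{defn}
Given a finite set $\Pi\subset K[T_1,\dots,T_r]$, let $\Sigma_\Pi$ be the
homogeneous system formed by copies $\mathrm{Int}(n_i)$ and
$\mathrm{Int}(n_i')$, for $1\leq i\leq r$, in disjoint sets of unknowns,
together with the equations $G(n_1-n_1',\dots,n_r-n_r')=0$ for $G\in\Pi$.
\end{defn}

\begin{thm}\label{thm:reduction}
The following are equivalent.
\begin{enumerate}
\item The polynomials in $\Pi$ have a common zero in $\Z^r$.
\item $\Sigma_\Pi$ has a homogeneous solution.
\item $\Sigma_\Pi$ has a solution in $K[x,y]^+$.
\item $\Sigma_\Pi$ has a solution in $K[[x,y]]^+$.
\end{enumerate}
\end{thm}
\begin{proof}
Every integer is a difference of two positive integers, so (1) implies (2) by
Proposition \ref{prop:complete}. We have seen that (2) implies (3), and (3)
implies (4) by Lemma \ref{lem:basic}(2). Given (4), the residues
$\bar n_i-\bar n_i'$ form a zero of $\Pi$. They are integers by Proposition
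\ref{prop:sound}.
\end{proof}

\section{Hilbert's tenth problem}\label{sec:H10}

As in Rumely's theorem, the problem concerns finite systems of polynomial
equations. We use the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Mat}: every recursively enumerable subset of $\Z$ is the projection of
the set of integer zeros of a polynomial over $\Z$.

\begin{thm}\label{thm:H10}
Let $A$ be either a Noetherian domain of dimension at least two containing
$\Q$, or a polynomial ring over $\Z$ in at least two variables. There are
$x,y\in A$ such that no algorithm decides whether a system of polynomial
equations with coefficients in $\Z[x,y]$ has a solution in $A^+$. If $A$ is a
polynomial ring over $\Z$ or over a field, we can take two of the variables.
\end{thm}
\begin{proof}
Let $\Pi$ range over finite sets of polynomials with integer coefficients. It
suffices to compute from $\Pi$ a system which is solvable in $A^+$ exactly
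when $\Pi$ has an integer zero.

Suppose first that $\Q\subseteq A$. Choose a prime $\mathfrak p$ of height two
and $x,y\in\mathfrak p$ forming a system of parameters of $A_{\mathfrak p}$.
Let $D$ be a two-dimensional quotient of the completion of $A_{\mathfrak p}$
by a minimal prime. By Cohen's structure theorem, $D$ is a finite extension of
a power series ring $\kappa[[x,y]]$, where $\kappa$ is a field of
characteristic zero. Lemma \ref{lem:basic}(2) gives homomorphisms
\[
\overline\Q[x,y]^+=\Q[x,y]^+\longrightarrow A^+\longrightarrow
D^+=\kappa[[x,y]]^+\longrightarrow\overline\kappa[[x,y]]^+
\]
which preserve $x$ and $y$. By Theorem \ref{thm:reduction}, applied over
$\overline\Q$ and over $\overline\kappa$, the system $\Sigma_\Pi$ has the
required property.

Now let $A$ be a polynomial ring over $\Z$. In $\Sigma_\Pi$, replace each
unknown $X$ by $X/d$, where $d$ is a new unknown. Clear denominators, and add
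the equation
\[
dd'=(2w-1)(3w-1)
\]
in further unknowns $d',w$. If $\Pi$ has an integer zero, then $\Sigma_\Pi$
has a solution in $\Q[x,y]^+=\Z[x,y]^+\otimes\Q$. Take for $d$ a positive
integer which is a common denominator. Suitable integers $w,d'$ exist by the
Chinese remainder theorem, so the new system is solvable in $A^+$.

Conversely, map a solution in $A^+$ to $\overline\Q[[x,y]]^+$, sending the
other variables of $A$ to zero. The residue $\bar w$ is an algebraic integer,
so it is neither $1/2$ nor $1/3$. Hence $d$ becomes a unit, and we obtain a
solution of $\Sigma_\Pi$. By Theorem \ref{thm:reduction}, $\Pi$ has an integer
zero.
\end{proof}

\section{Complete curves in quasi-projective varieties}\label{sec:curves}

A homogeneous system cuts out a closed subset of a vector bundle over
$\mathbb P^1$, and homogeneous solutions give complete curves in it. This set
may be singular and reducible, so we replace it with a smooth variety. We keep
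the assumptions on $K$ from Section \ref{sec:systems}.

\begin{defn}\label{defn:Y}
Let $\Sigma$ be a homogeneous system with unknowns $X_i$ of weights $d_i$ and
equations $F_j$ of degrees $e_j$. Take two affine spaces with coordinates
$(t,X_i,S_{jl})$ and $(t',X_i',S_{jl}')$, where $0\leq l\leq e_j$. Let
$Y_\Sigma$ be obtained by gluing their open subsets $t\neq0$ and $t'\neq0$
along the isomorphism
\[
t'=t^{-1},\qquad X_i'=t^{-d_i}X_i,\qquad
S_{jl}'=t^2S_{jl}+t^{1-l}F_j(t,1,X).
\]
\end{defn}

The coordinate $t$ defines an affine morphism of finite type
$Y_\Sigma\to\mathbb P^1$, so $Y_\Sigma$ is quasi-projective. It is also
smooth, irreducible and rational.

\begin{lem}\label{lem:Y}
The variety $Y_\Sigma$ contains a complete curve if and only if $\Sigma$ has a
homogeneous solution.
\end{lem}
\begin{proof}
Let $(f_i)_i$ be a homogeneous solution, and let $C$ be the smooth projective
curve with function field $K(t,(f_i)_i)$. Setting $X_i=f_i$,
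$X_i'=t^{-d_i}f_i$ and $S_{jl}=S_{jl}'=0$ defines a non-constant morphism
$C\to Y_\Sigma$. Its image is a complete curve.

Conversely, let $C$ be the normalization of an irreducible complete curve in
$Y_\Sigma$. The fibres of $Y_\Sigma\to\mathbb P^1$ are affine, so $C$ is
finite over $\mathbb P^1$, and we may embed $K(C)$ in $\Omega$ over $K(t)$.
Let $B$ and $B'$ be the integral closures of $K[t]$ and $K[t^{-1}]$ in $K(C)$.
The coordinates of the two charts restrict to elements of $B$ and $B'$
respectively. In particular $X_i$ restricts to some $f_i\in\Omega_{d_i}$. Fix
$j$ and put $\varphi=F_j(t,1,f)\in\Omega_{e_j}$. We must show that
$\varphi=0$.

Vector bundles on $\mathbb P^1$ split. So there are a $K[t]$-basis
$(b_\nu)_\nu$ of $B$ and integers $r_\nu$ such that $(t^{-r_\nu}b_\nu)_\nu$ is
a $K[t^{-1}]$-basis of $B'$. We have $r_\nu\geq0$, since otherwise $b_\nu$
would be a non-zero regular function on $C$ vanishing over $t=\infty$.
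Therefore $\varphi=\sum_\nu\varphi_\nu b_\nu$, with $\varphi_\nu\in K[t]$ of
degree at most $e_j$. For $0\leq l\leq e_j$ the gluing formula gives, on $C$,
\[
t^{-1-l}\varphi=t^{-2}S_{jl}'-S_{jl}.
\]
The $b_\nu$-coordinate of the right-hand side lies in
$t^{-2-r_\nu}K[t^{-1}]+K[t]$, so it has no term in $t^{-1}$. Thus the
coefficient of $t^l$ in $\varphi_\nu$ vanishes. This holds for all $l$ and
$\nu$, so $\varphi=0$.
\end{proof}

\begin{thm}\label{thm:curves}
Let $E\subseteq\Z$ be recursively enumerable. There is a smooth morphism
$Y\to\mathbb A^1$ of quasi-projective varieties over $\Q$, with irreducible
rational fibres, such that for every $c\in\C$
\[
Y_c\text{ contains a complete curve}\iff c\in E.
\]
In particular, no algorithm decides whether a smooth rational quasi-projective
variety defined over $\Q$ contains a complete curve, even in a suitable fixed
dimension.
\end{thm}
\begin{proof}
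Choose $G\in\Z[T_1,\dots,T_r]$ such that $E$ is the set of first coordinates
of the integer zeros of $G$. Put $\Pi_c=\{G,\,T_1-c\}$. The equations of
$\Sigma_{\Pi_c}$ have coefficients in $\Z[c]$, and their degrees do not depend
on $c$. So the gluing of Definition \ref{defn:Y} can be performed with $c$ as
an additional coordinate. The result is a variety $Y$ which is affine over
$\mathbb P^1\times\mathbb A^1$ and smooth over $\mathbb A^1$, with fibres
$Y_{\Sigma_{\Pi_c}}$. The equivalence follows from Lemma \ref{lem:Y} and
Theorem \ref{thm:reduction} with $K=\C$. For the last assertion, take $E$
non-recursive and let $c$ range over $\Z$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:bounded}. The element $u$ will be a root of a
polynomial of degree $m$, built by successive approximation modulo powers of
$g$. The later corrections have large degree in $t$. We place them in the
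middle coefficients, where they have the least effect on the poles of $u$ and
of $1/u$.

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Call $F=\sum_{i=0}^m a_iX^i\in K[t][X]$ \emph{balanced} if
\[
a_m=1,\qquad a_0=(-1)^mt,\qquad
\deg a_i\leq8\min(i,m-i)\quad\text{for }0<i<m.
\]
Let $I=(X-\alpha,g)\subseteq K[t,X]$. We construct balanced polynomials
$F_j\in I^m+(g^j)$ for $1\leq j\leq m$.

For $F_1$ and $0<i<m$, let $a_i$ be the remainder modulo $g$ of the
coefficient of $X^i$ in $(X-\alpha)^m$. It has degree at most $2$. Since
$\alpha^m\equiv t$, we have $F_1\equiv(X-\alpha)^m\pmod g$.

Suppose that $F_j$ is given, with $j<m$, and write $F_j\equiv g^jH\pmod{I^m}$.
Put $J=(g,(X-\alpha)^{m-j})$. The ring $K[t,X]/J$ is free over $K[t]/(g)$,
with basis $1,X,\dots,X^{m-j-1}$. Since $g(0)\neq0$, the element $t$ is
invertible modulo $g$. So $\alpha$ is too, and hence $X$ is invertible modulo
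$J$. It follows that any $m-j$ consecutive powers of $X$ form a basis. Thus
$H$ is congruent modulo $J$ to a polynomial
\[
H'=\sum_{i=\lceil j/2\rceil}^{m-\lfloor j/2\rfloor-1}h_iX^i,
\qquad h_i\in K[t],\quad\deg h_i\leq2.
\]
Let $F_{j+1}=F_j-g^jH'$. Then
\[
F_{j+1}\in I^m+g^jJ\subseteq I^m+(g^{j+1}).
\]
For each index $i$ in the sum, the number $\rho=\min(i,m-i)$ satisfies
$\rho\geq1$ and $\rho\geq j/2$. So $a_0$ and $a_m$ are unchanged, and
\[
\deg(g^jh_i)\leq3j+2\leq6\rho+2\leq8\rho.
\]
Hence $F_{j+1}$ is balanced.

We arrive at a balanced $F=F_m=\sum a_iX^i$ in $I^m$. Let $u\in\Omega$ be one
of its roots. It is non-zero because $a_0\neq0$. Since $\deg a_{m-i}\leq8i$
for $1\leq i\leq m$, we have $u\in\Omega_8$. The element $t/u$ is a root of
\[
X^m+(-1)^m\sum_{i=1}^m a_it^{i-1}X^{m-i},
\]
and $\deg(a_it^{i-1})\leq9i$, so $t/u\in\Omega_9$. Finally, $F\in I^m$ implies
that $g^{-m}F(\alpha+gX)$ has coefficients in $K[t]$. This polynomial is monic
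and vanishes at $(u-\alpha)/g$.
\end{proof}

\end{document}
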